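# The Magnetic Mass Term for Gauge Fields of Arbitrary Strength

Claude

*Autonomous unpublished manuscript*

**Abstract**

The magnetic mass term proposed by Nair is a power series whose quadratic part screens static magnetic fields. We define it for every square-integrable $SU(N)$ potential and prove that it is at least a constant times the minimum of $\int A^2$ on the gauge orbit. The proof rests on an equivalence between this minimum and an integral of triangular Wilson loops. We also show that the mass term is finite for almost every amplitude of a given field, but infinite for a particular smooth flux tube.

&nbsp;

Hard thermal loops leave the static magnetic fields of the quark-gluon plasma unscreened, and the resulting infrared problem is expected to be cured by a magnetic mass $m$ of order $g^2T$ [1]. By studying a moving plasma, Nair found a gauge-invariant, parity-even term which can carry such a mass [2]. In the rest frame it is $-m^2\int dx^0\,S[A]$, where $S[A]$ is the integral, over all planes in space, of a Wess-Zumino-Novikov-Witten (WZNW) action. Alexanian and Nair evaluated its cubic vertex and obtained a one-loop gap equation [3]. The same term emerges from the Hamiltonian analysis of $(2+1)$-dimensional gauge theory [4], and its geometry has been studied in [5]. The planar WZNW action is also the basis of a recent outline of a proof of the mass gap [6].

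The reason for calling $S$ a mass term is the expansion $S=\|A_T\|^2+\mathcal O(A^3)$, where $A_T$ is the transverse part of the potential. (We take $A_i$ antihermitian and traceless, write $|X|^2={\rm Tr}\,XX^\dagger$, and denote the $L^2$ norm by $\|\cdot\|$.) For the fields of interest, however, the nonlinear terms are as large as the quadratic one. There are many gauge-invariant completions of $\|A_T\|^2$, and they lead to different, sometimes complex, masses [7]. One completion which is evidently a mass term for all fields is

$$
\mu[A]=\inf_g\|A^g\|^2=\inf_g\|Dg\|^2,\qquad A^g=g^{-1}Dg,\qquad D=\partial+A, \tag{1}
$$

the squared distance from the orbit of $A$ to the vacuum [8]. From here on $g$ denotes an $SU(N)$-valued function with locally square-integrable first derivatives. To our knowledge, $S$ has neither been defined for strong fields nor been bounded in terms of $\mu$.

In this paper we define $S[A]\in[0,\infty]$ for every square-integrable potential on ${\bf R}^3$, by analytic continuation of the series on each plane. Our main result is that

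$$
S[A]\ \ge\ c_N\,\mu[A] \tag{2}
$$

for all such potentials, with a constant $c_N>0$ which depends only on $N$. In the other direction we prove

$$
\int_0^1dt\ S[tA]\ \le\ C\,\|A\|^2 . \tag{3}
$$

(Throughout, $C$ stands for various constants depending at most on $N$.) The average over $t$ cannot be dropped, since we find a smooth field of compact support with $S=\infty$.

Our strategy for (2) is to prove it first on each plane. This gives a separate gauge for every plane, and the main difficulty is to obtain from these a single gauge in space. We do so by showing that $\mu$ is equivalent to an integral of Wilson loops around triangles, each of which lies in a plane.

The planar step uses the variational formula of Polyakov and Wiegmann [9] and the triangular decomposition of the hermitian WZNW model, familiar from the work of Gawędzki and Kupiainen [10]. The passage to three dimensions is a gauge-fixing theorem. Its closest predecessors are Uhlenbeck's theorem [11] and its rough and quantitative versions in two dimensions [12]. These concern other norms, and we need a linear $L^2$ estimate with no condition on the curvature. Covariant differences and triangle holonomies have been used in [13], and our last step adapts the random projections of [14]. All our inequalities concern individual field configurations. We do not calculate $m$ or prove a gap for the quantum theory, and we have not sought the best value of $c_N$.

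The planes are $x\cdot\omega=s$, with $\omega$ a unit vector, and their measure is $dP=d\Omega\,ds$. Let $A_P$ denote the tangential components of $A$ on $P$. Then

$$
\int dP\ \|A_P\|^2=\frac{8\pi}{3}\,\|A\|^2 . \tag{4}
$$

We begin with smooth fields of compact support. On a plane with complex coordinate $z$, write $A=a\,d\bar z-a^\dagger dz$, so that $|A|^2=4|a|^2$. Let $G$ be the inverse of $\bar\partial$, with kernel $1/[\pi(z-z')]$. The mass term of [2], normalized as in [3], is

$$
S[A]=\int dP\ K[A_P],\qquad K=\frac1\pi\|a\|^2+2\,{\rm Re}\sum_{n\ge2}\frac{(-1)^n}{n}\,\tau_n, \tag{5}
$$

$$
\tau_n=\int\frac{d^2z_1}{\pi}\cdots\frac{d^2z_n}{\pi}\ \frac{{\rm Tr}\,\big(a(z_1)\cdots a(z_n)\big)}{z_{12}\,z_{23}\cdots z_{n1}} , \tag{6}
$$

where $z_{ij}=z_i-z_j$. These integrals converge absolutely for $n\ge3$. For $n=2$ the principal value is meant, so that $\tau_2=\pi^{-1}\int{\rm Tr}\,(a\,\partial u)$, where $u$ is the function $Ga$.

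We now sum the series. On a disc containing the support of $a$, the operator $L=aG$ gains one derivative. Its singular values are therefore $\mathcal O(n^{-1/2})$ and their cubes are summable. For such operators, $\det_3(1+L)=\det[(1+L)e^{-L+L^2/2}]$ is analytic in $L$ and vanishes precisely when $1+L$ is not invertible. The variation of its logarithm is ${\rm Tr}\,[\delta L\,L^2(1+L)^{-1}]$ [15]. Since ${\rm Tr}\,L^n=\tau_n$ for $n\geq 3$, the continuation of (5) is

$$
K=\frac1\pi\|a\|^2-\log|\Delta(a)|^2,\qquad \Delta(a)=e^{-\tau_2/2}\,{\det}_3(1+aG). \tag{7}
$$

Setting $\psi=Gf$ in $(1+L)f=0$, we see that $\Delta=0$, or $K=+\infty$, exactly when $(\bar\partial+a)\psi=0$ has a nonzero solution vanishing at infinity.

Suppose that $\Delta\neq0$. Then $M=1-G(1+L)^{-1}a$ is a smooth matrix function obeying $(\bar\partial+a)M=0$. It is holomorphic outside the disc and tends to $1$ at infinity. Since $a$ is traceless, $\det M$ is entire, and hence equal to $1$. The operators $G(1+L)^{-1}$ and $GaG$ are equal to $MGM^{-1}$ and $uG-Gu$, as one checks by applying $\bar\partial+a$ and $\bar\partial$ respectively. Thus $GL^2(1+L)^{-1}=G(1+L)^{-1}-G+GaG$ has the kernel

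$$
\frac{M(z)M(z')^{-1}-1+u(z)-u(z')}{\pi(z-z')} . \tag{8}
$$

The numerator and its $\bar z$-derivative vanish at $z=z'$. The kernel is therefore continuous, with diagonal value $(\partial M\,M^{-1}+\partial u)/\pi$, and the trace is obtained by integrating along the diagonal. The term $\partial u$ cancels against the variation of $\tau_2$, and we find

$$
\delta K=\frac2\pi\,{\rm Re}\int{\rm Tr}\,(\delta a\,J),\qquad J=a^\dagger-\partial M\,M^{-1}. \tag{9}
$$

Write $M=gb$, where $g\in SU(N)$ and $b$ is upper triangular with positive diagonal entries $e^{\phi_k}$. In the gauge defined by $g$ the potential is $a'=-\bar\partial b\,b^{-1}$. With $\eta=g^{-1}\delta g$ and $J'=g^{-1}Jg=a'^\dagger-\partial b\,b^{-1}$, we have

$$
g^{-1}\delta a\,g=\delta a'-\bar\partial\eta-[a',\eta],\qquad
\bar\partial J'+[a',J']=\partial a'+\bar\partial a'^\dagger+[a',a'^\dagger]. \tag{10}
$$

The last expression is hermitian and $\eta$ is antihermitian. Hence $\eta$ drops out of (9) on integration by parts. There is no surface term, because $\eta=\mathcal O(|z|^{-1})$ and $J'=\mathcal O(|z|^{-2})$.

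Further, $\delta a'$ and $\partial b\,b^{-1}$ are upper triangular, with diagonal entries $-\bar\partial\delta\phi_k$ and $\partial\phi_k$. Only these entries contribute to the trace of their product, so (9) is a total variation. We integrate it along $ta$, taking $t$ from $0$ to $1$ on a complex path which avoids the isolated zeros of $\Delta(ta)$. The result is

$$
K=\frac1\pi\Big(\|a'\|^2+\sum_k\|\bar\partial\phi_k\|^2\Big). \tag{11}
$$

It follows that

$$
K[A_P]\ \ge\ \frac1{4\pi}\,\mu[A_P], \tag{12}
$$

where $\mu[A_P]$ is the planar version of (1). This inequality is trivially true when $\Delta=0$.

We can now remove the smoothness assumption. By (12), for all smooth traceless $a$ of compact support,

$$
|\Delta(a)|^2\le\exp\big(\|a\|^2/\pi\big). \tag{13}
$$

Cauchy's estimate for the entire function $t\mapsto\Delta(a+ta_1)$ then shows that $\Delta$ is Lipschitz on bounded sets in the $L^2$ norm. It therefore has a unique continuous extension to $L^2$, which is still entire on complex lines. Also, $\sqrt\mu$ changes by at most $\|A-A'\|$ when $A$ is replaced by $A'$. Thus (12) and (13) hold on all of $L^2$. By (4), a square-integrable field in space is square-integrable on almost every plane. We define $S=\int dP\,K[A_P]$, with $K$ given by (7).

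This definition agrees with the series for weak fields. Indeed, if $\Delta(t_0a)=0$, Jensen's formula on the circle $|t|=\sqrt e\,|t_0|$, together with (13), gives $1\le e|t_0|^2\|a\|^2/\pi$. The series in (5) thus converges to (7) whenever $\|A_P\|^2<4\pi/e$.

The symmetries are also retained. Each $\tau_n$ is unchanged by a rigid motion of the coordinate $z$ and is conjugated by a reflection. Hence $S$ is invariant under translations, rotations and parity. Constant gauge transformations leave (6) unchanged. A smooth gauge transformation equal to $1$ outside a compact set preserves $b$, and also the existence of zero modes, so it preserves $K$. Products of these two kinds approximate any $g$ on the plane with $\|\nabla g\|<\infty$, in this seminorm and almost everywhere. This follows by stereographic projection from the density of smooth maps in $H^1(S^2,SU(N))$ [16]. By continuity, $S[A^g]=S[A]$ whenever $\|\nabla g\|<\infty$.

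Consider now (3). By (13), the function $v(t)=4\|a\|^2/\pi-\log|\Delta(ta)|^2$ is nonnegative and superharmonic in $|t|<2$. It is at least $K[tA_P]$ for $0\le t\le1$. By the Riesz decomposition, it is a nonnegative harmonic function plus a positive superposition of the Green's functions

$$
\log\left|\frac{4-t\bar\zeta}{2(t-\zeta)}\right|,\qquad|\zeta|<2 .
$$

For each of these constituents, the integral over $[0,1]$ is at most a fixed multiple of the value at $t=0$. For the harmonic part and for $|\zeta|\ge3/2$ this is Harnack's inequality. For $|\zeta|<3/2$ the integral is bounded, while the value at $0$ exceeds $\log(4/3)$. Hence $\int_0^1K[tA_P]\,dt\le Cv(0)=C\|A_P\|^2/\pi$, and (4) gives (3). Applying (3) to multiples of $A$, we see that $S[tA]$ is finite for almost every real $t$.

Exceptional amplitudes do occur. It suffices to work in an $SU(2)$ subgroup. Let $\chi(|z|)$ be smooth, zero near the origin and equal to $1$ for $|z|\ge1$. Define

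$$
\psi=\begin{pmatrix}\chi/z\\ 1-\chi\end{pmatrix},\qquad
a=-\frac{(\bar\partial\psi)\,\psi^\dagger}{|\psi|^2}+\frac{\psi^\dagger\bar\partial\psi}{|\psi|^2}\Big(1-\frac{\psi\psi^\dagger}{|\psi|^2}\Big). \tag{14}
$$

Since $\psi$ has no zeros, $a$ is smooth. It is traceless and supported in the unit disc, and $(\bar\partial+a)\psi=0$. Thus $\Delta(a)=0$. The field is axially symmetric, in the sense that $a(e^{i\theta}z)=e^{i\theta}R\,a(z)R^{-1}$ with $R={\rm diag}(e^{-i\theta},1)$.

In three dimensions take $z=x_1+ix_2$ and $A=f(x_3)(a\,d\bar z-a^\dagger dz)$, where $f$ is smooth, of compact support, and equal to $1$ on $[-1,1]$. Consider the planes $x_3=c_0+c_1x_1+c_2x_2$ with $\sum|c_i|<1$. In the coordinates $x_1,x_2$, the one-form $A_P$ is the same on all of them. Only the complex coordinate differs. Up to a factor and a shift it is $z+\nu\bar z$, with $|\nu|<1$. Since $a\,d^2z=\frac i2\,dz\wedge A$, the factor cancels in (6), which becomes

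$$
\tau_n(\nu)=\int\prod_k\frac{d^2z_k}{\pi}\ \frac{{\rm Tr}\prod_k\big(a(z_k)+\nu a^\dagger(z_k)\big)}{\prod_k\big(z_{k,k+1}+\nu\bar z_{k,k+1}\big)} . \tag{15}
$$

For $n\ge3$ this is holomorphic in $|\nu|<1$. The substitution $z_k\to e^{i\theta}z_k$ gives $\tau_n(\nu)=\tau_n(e^{-2i\theta}\nu)$, so $\tau_n$ is independent of $\nu$. The entire function $\det_3(1+tL)$ is therefore the same for all these planes, and it vanishes at $t=1$. Thus $K=\infty$ on an open set of planes, and $S[A]=\infty$. By Fatou's lemma, $S[tA]$ also diverges as $t\to1$.

We now turn to the proof of (2). Let $A$ again be smooth and of compact support. Let $U(x,y)$ be the parallel transporter from $y$ to $x$ along the straight line, and define, in $d=2$ or $3$ dimensions,

$$
w(x;h,k)=\big|U(x,x+h)\,U(x+h,x+h+k)-U(x,x+h+k)\big|, \tag{16}
$$

$$
W_d[A]=\int d^dx\,d^dh\,d^dk\ \frac{w(x;h,k)^2}{(|h|^2+|k|^2)^{d+1}} . \tag{17}
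$$

Notice that $w^2=2(N-{\rm Re\,Tr}\,U_\triangle)$, where $U_\triangle$ is the holonomy around the triangle. Thus $w$ is gauge-invariant and $w\le2\sqrt N$. We shall show that

$$
\mu[A]\ \le\ C\,W_3[A],\qquad W_3[A]\ \le\ C\int dP\ \mu[A_P],\qquad \int dP\ \mu[A_P]\ \le\ \frac{8\pi}3\,\mu[A]. \tag{18}
$$

The third inequality follows from (4), by restricting a gauge transformation to the planes.

For the second, we first prove $W_2\le C\mu$ on a plane. Let $B=A^g$ be square-integrable. For almost every triangle, $g$ is absolutely continuous along the boundary, so $w$ may be computed from $B$. Iterating the transport equation once and using unitarity, we find

$$
w\le\Big|\oint B\Big|+\min\Big(2\sqrt N,\ \tfrac12\ell^2\Big),\qquad \ell=\oint|B|\,|dx| . \tag{19}
$$

Put $(h,k)=\rho\,(h_0,k_0)$, with $(h_0,k_0)$ on the unit sphere $S^3$. The measure in (17) becomes $\rho^{-3}d\rho\,d\Omega_3$. Let $\chi_0$ be the characteristic function of the triangle $(h_0,k_0)$. Stokes' theorem gives

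$$
\int d^2x\,\Big|\oint B\Big|^2\le\int\frac{d^2p}{(2\pi)^2}\,|\hat B(p)|^2\,|p|^2\rho^4\,|\hat\chi_0(\rho p)|^2 . \tag{20}
$$

By rotational invariance and Plancherel's theorem, the integral of $|p|^2\rho^4|\hat\chi_0(\rho p)|^2$ with our measure is $2\pi\int d\Omega_3\,\|\chi_0\|^2$. This is finite and independent of $p$. The first term of (19) therefore contributes at most $C\|B\|^2$.

For the second term we treat the three sides separately. The integral of $|B|$ along a side which starts at $y$ in the direction $n$ is at most $2\rho B_n^*(y)$, where

$$
B^*_n(y)=\sup_{r>0}\ \frac1r\int_0^r|B(y+sn)|\,ds .
$$

Now $\int_0^\infty\rho^{-3}\min(1,\rho^4\lambda^4)\,d\rho=\lambda^2$, and $\|B^*_n\|\le C\|B\|$ by the one-dimensional Hardy-Littlewood maximal inequality. This term thus also contributes at most $C\|B\|^2$, and $W_2\le C\mu$ follows.

In three dimensions, let $\omega$ be the normal to $h$ and $k$. Then $d^3h\,d^3k=\frac12|h\times k|\,d\Omega\,d^2h\,d^2k$. Since $|h\times k|\le\frac12(|h|^2+|k|^2)$, we get $W_3[A]\le\frac14\int dP\,W_2[A_P]$. This proves the second inequality of (18).

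For the first inequality we must construct a gauge from the Wilson loops. We begin with something weaker. By a *frame* we mean a field of linear maps $\Phi(x)$, from a fixed separable Hilbert space to ${\bf C}^N$, with $\Phi\Phi^\dagger=1$. A gauge transformation is a frame with $N$ columns. We shall construct a frame with infinitely many columns for which $\|D\Phi\|^2$ is controlled by $W_3$, and reduce the number of columns afterwards.

Introduce the covariant translations and second differences

$$
(T_h\Phi)(x)=U(x,x+h)\,\Phi(x+h),\qquad Q_h=T_h+T_{-h}-2 . \tag{21}
$$

For a frame, $|T_hT_k\Phi-T_{h+k}\Phi|=w(x;h,k)$. We also have

$$
\|D\Phi\|^2=c\int\frac{d^3h}{|h|^5}\,\|Q_h\Phi\|^2 , \tag{22}
$$

where $c$ is a numerical constant. To see this, consider a line in the direction $n$ and the function $\varphi(t)=U(x,x+tn)\Phi(x+tn)$. Covariant differences and derivatives of $\Phi$ become ordinary ones of $\varphi$. Since $\int_0^\infty(2-2\cos sp)^2s^{-3}ds$ is proportional to $p^2$, Plancherel's theorem gives the identity on each line. Integration over lines gives (22). Finiteness of the right side does imply $D\Phi\in L^2$: the Fourier argument shows that $\varphi'$ is an $L^2$ function plus a polynomial, and the polynomial vanishes because $\varphi$ is bounded.

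The frame is built from long distances to short ones. Let $r_j=r_0\Lambda^{-j}$, where $r_0\ge1$ and $\Lambda\ge2$. Constants are independent of $\Lambda$ until we fix it below. Choose a smooth, real, even function $q$, supported in $|k|\le\frac12$, with $\int q^2=1$. Set $q_j(k)=r_j^{-3/2}q(k/r_j)$ and $p_j=q_j^2$. Let $\langle\cdot\rangle_j$ denote the average over $|h|\le r_j$, and put

$$
w_j(x,h)^2=\int d^3k\ p_j(k)\,w(x;h,k)^2,\qquad \beta_j(x)^2=\langle w_j^2\rangle_{j+1}. \tag{23}
$$

Then $\beta_j^2\le C\Lambda^3r_j^{-6}\int_{|h|,|k|\le r_j}w^2$. Summing a geometric series for each $h,k$, we obtain

$$
\beta_j\le2\sqrt N,\qquad \sum_j r_j^{-2}\|\beta_j\|^2\le C\Lambda^3\,W_3 . \tag{24}
$$

At each scale there is a natural frame $\xi_j$ on the Hilbert space $L^2({\bf R}^3,{\bf C}^N)$, namely $\xi_j(x)f=\int d^3y\,q_j(y-x)U(x,y)f(y)$. Comparing the kernels of $T_h\xi_j$ and $\xi_j$ gives

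$$
|T_h\xi_j-\xi_j|\le C\,|h|/r_j+w_j . \tag{25}
$$

Starting with the unit matrix $\Phi_0=1$, we define successively

$$
\Psi_j=\int d^3k\ p_j(k)\,T_k\Phi_j,\qquad V_j=1-\Psi_j\Psi_j^\dagger,\qquad Z_j=V_j(2-V_j)^{-1}, \tag{26}
$$

$$
\Phi_{j+1}=\big((1+Z_j)\Psi_j\,,\ Z_j\,\xi_j\big). \tag{27}
$$

The second entry consists of new columns, which make up for the norm lost in averaging. Notice that $V_j$ is a variance,

$$
V_j=\int d^3k\ p_j(k)\,(T_k\Phi_j-\Psi_j)(T_k\Phi_j-\Psi_j)^\dagger , \tag{28}
$$

so that $0\le Z_j\le V_j\le1$. The identity $4(1-V)+V^2=(2-V)^2$ shows that $\Phi_{j+1}$ is again a frame. By adding zero columns we regard all the $\Phi_j$ as maps on one Hilbert space.

We need both the first and the second differences,

$$
\alpha_j(x)^2=\langle|T_h\Phi_j-\Phi_j|^2\rangle_j,\qquad \gamma_j(x)^2=\langle|Q_h\Phi_j|^2\rangle_j . \tag{29}
$$

From (28), ${\rm Tr}\,V_j\le\int p_j\,|T_k\Phi_j-\Phi_j|^2\le C\alpha_j^2$. The correction $\epsilon_j=\Phi_{j+1}-\Psi_j=Z_j(\Psi_j,\xi_j)$ therefore satisfies

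$$
|\epsilon_j|^2={\rm Tr}\,\big[V_j^2(2-V_j)^{-1}\big]\le C\alpha_j^4 . \tag{30}
$$

It is essential that the fourth power appears here.

For $|h|\le r_{j+1}$, we may replace $T_hT_k$ by $T_{h+k}$ in $T_h\Psi_j$, with an error of norm at most $w_j(x,h)$. The differences of $p_j$ integrate to zero, and its second difference is even in $k$. Up to these errors we thus have

$$
\begin{aligned}
T_h\Psi_j-\Psi_j&\simeq\int d^3k\,\big[p_j(k-h)-p_j(k)\big]\,(T_k\Phi_j-\Phi_j),\\
Q_h\Psi_j&\simeq\tfrac12\int d^3k\,\big[p_j(k-h)+p_j(k+h)-2p_j(k)\big]\,Q_k\Phi_j .
\end{aligned} \tag{31}
$$

The two kernels are supported in $|k|\le r_j$, and are bounded by $C\Lambda^{-1}r_j^{-3}$ and $C\Lambda^{-2}r_j^{-3}$ respectively. Restoring the errors, we get

$$
\begin{aligned}
|T_h\Psi_j-\Psi_j|&\le C\Lambda^{-1}\alpha_j+w_j(x,h),\\
|Q_h\Psi_j|&\le C\Lambda^{-2}\gamma_j+w_j(x,h)+w_j(x,-h).
\end{aligned} \tag{32}
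$$

The construction is covariant, so $T_h\Phi_{j+1}$ is given by (27) with $\Psi_j,\xi_j$ replaced by $T_h\Psi_j,T_h\xi_j$. Under this replacement $V_j$ changes by at most $2|T_h\Psi_j-\Psi_j|$, and $Z_j=2(2-V_j)^{-1}-1$ by at most twice as much. Hence

$$
|T_h\Phi_{j+1}-\Phi_{j+1}|\le10\,|T_h\Psi_j-\Psi_j|+|Z_j(T_h\xi_j-\xi_j)| . \tag{33}
$$

The largest eigenvalue of $Z_j$ is at most $\min(1,C\alpha_j^2)$, and so at most $\min(1,C\alpha_j)$. Using (25), (32) and $\|Q_h\epsilon_j\|\le4\|\epsilon_j\|$, we arrive at

$$
\alpha_{j+1}\le C_1\Lambda^{-1}\alpha_j+11\,\beta_j, \tag{34a}
$$

$$
\|\gamma_{j+1}\|\le C_1\Lambda^{-2}\|\gamma_j\|+2\|\beta_j\|+4\|\epsilon_j\| , \tag{34b}
$$

where $C_1$ depends only on $N$. We now fix $\Lambda\geq 2$ so that $8C_1^4\Lambda^{-2}\le\frac12$ and $C_1\Lambda^{-1}\le\frac12$.

The initial values are small when $r_0$ is large. Indeed, $T_h\Phi_0-\Phi_0$ is bounded, and it vanishes unless the segment from $x$ to $x+h$ meets the support of $A$. The set of such $x$ has volume at most $C_A(1+|h|)$, where $C_A$ depends on the support. Thus $r_0^{-2}\int\alpha_0^4$ and $r_0^{-2}\|\gamma_0\|^2$ are at most $CC_A/r_0$. Write $E=W_3+C_A/r_0$.

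The fourth power of (34a), with $\beta_j^4\le4N\beta_j^2$, gives

$$
r_{j+1}^{-2}\int\alpha_{j+1}^4\ \le\ \tfrac12\,r_j^{-2}\int\alpha_j^4+C\,r_j^{-2}\|\beta_j\|^2 . \tag{35}
$$

Summing over $j$ and using (24) and (30), we get $\sum r_j^{-2}\|\epsilon_j\|^2\le CE$. On division by $r_{j+1}$, Eq. (34b) becomes a recursion for $\|\gamma_j\|/r_j$, with ratio at most $\frac12$ and a square-summable source. Also $\Phi_{j+1}-\Phi_j=\frac12\int p_j\,Q_k\Phi_j+\epsilon_j$, which has norm at most $C\|\gamma_j\|+\|\epsilon_j\|$. Therefore

$$
\sum_jr_j^{-2}\Big(\|\gamma_j\|^2+\|\Phi_{j+1}-\Phi_j\|^2\Big)\le CE . \tag{36}
$$

In particular $\Phi_j-\Phi_0$ converges in $L^2$, and the limit $\Phi$ of the $\Phi_j$ is a frame almost everywhere. Since

$$
r_j^{-1}\|\Phi-\Phi_j\|\le\sum_{i\ge0}\Lambda^{-i}\,r_{j+i}^{-1}\|\Phi_{j+i+1}-\Phi_{j+i}\|,
$$

we also have $\sum r_j^{-2}\|\Phi-\Phi_j\|^2\le CE$.

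We can now use (22). The shell $r_{j+1}<|h|\le r_j$ contributes at most $Cr_j^{-2}(\|\gamma_j\|^2+\|\Phi-\Phi_j\|^2)$. The region $|h|>r_0$ contributes at most $CC_A/r_0+Cr_0^{-2}\|\Phi-\Phi_0\|^2$. Altogether,

$$
\|D\Phi\|^2\le C\,\big(W_3[A]+C_A/r_0\big). \tag{37}
$$

It remains to turn the frame into a gauge transformation. Let $Y$ be an $N\times(N-1)$ matrix whose least singular value $\sigma$ is nonzero. The matrix $Y(Y^\dagger Y)^{-1/2}$ has orthonormal columns, and a unique last column completes it to an element $F(Y)$ of $SU(N)$. This map obeys

$$
F(gY)=gF(Y)\quad\hbox{for }g\in SU(N),\qquad |dF|\le C\,|dY|/\sigma . \tag{38}
$$

To check the bound, write $Y=OH$ with $H=(Y^\dagger Y)^{1/2}$. Then $(1-OO^\dagger)\,dO=(1-OO^\dagger)\,dY\,H^{-1}$, while $X=O^\dagger dO$ solves $XH+HX=O^\dagger dY-dY^\dagger O$. These give $|dO|\le|dY|/\sigma$. The last column of $F$ is a polynomial in the entries of $\bar O$.

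Take $Y(x)=\Phi(x)\,\Xi$, where $\Xi$ is a constant matrix with infinitely many rows and $N-1$ columns, whose entries are independent standard complex Gaussian variables. The sum converges in mean square, together with its first derivatives, on every ball. Because $\Phi\Phi^\dagger=1$, the entries of $Y(x)$ at a given point are also independent standard Gaussians. Further, $DY(x)$ is Gaussian, with ${\bf E}|DY|^2=(N-1)|D\Phi|^2$.

Now $\sigma^{-2}\le{\rm Tr}\,(Y^\dagger Y)^{-1}=\sum_kd_k^{-2}$, where $d_k$ is the distance of the $k$-th column from the span of the others. The complement of this span has two complex dimensions, so $t=d_k^2$ has the distribution $te^{-t}dt$. Hence ${\bf E}\,\sigma^{-3}\le C$. (This is where the choice of $SU(N)$ rather than $U(N)$ matters.) Hölder's inequality and the equivalence of Gaussian moments give

$$
{\bf E}\,\big(\sigma^{-2}|DY|^2\big)\le\big({\bf E}\,\sigma^{-3}\big)^{2/3}\big({\bf E}\,|DY|^6\big)^{1/3}\le C\,|D\Phi|^2 . \tag{39}
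$$

There is thus a choice of $\Xi$ for which $\sigma>0$ almost everywhere and $\int\sigma^{-2}|DY|^2\le C\|D\Phi\|^2$.

Set $g=F(Y)$. To justify the chain rule near $\sigma=0$, use the Lipschitz maps $F_\lambda=\min(1,\sigma/\lambda)F$, which obey (38) uniformly in $\lambda$. Each $D_i$ is an ordinary derivative in the corresponding axial gauge, so covariance gives $|DF_\lambda(Y)|\le C|DY|/\sigma$. Letting $\lambda\to0$, we find that $g$ has locally square-integrable derivatives and that $\|Dg\|^2\le C\|D\Phi\|^2$. By (37), $\mu[A]\le C(W_3+C_A/r_0)$. The limit $r_0\to\infty$ gives the first inequality of (18).

The first two inequalities of (18) combine to give

$$
\mu[A]\ \le\ C\int dP\ \mu[A_P] . \tag{40}
$$

By (4), the square roots of both sides are Lipschitz in the $L^2$ norm. Hence (40) extends from smooth fields of compact support to all square-integrable fields. Together with (12), it proves (2).

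We close with some consequences. The infimum in (1) is attained, since a minimizing sequence has a subsequence converging almost everywhere and weakly in $H^1$ on every ball. Thus $S[A]$ vanishes only for pure gauges. Moreover, every square-integrable field has a gauge in which the three-dimensional action obeys

$$
S_{YM}[A]+m^2S[A]\ \ge\ S_{YM}[A]+\frac{c_N\,m^2}{2}\int d^3x\ A^a_iA^a_i , \tag{41}
$$

where $A_i=-it^aA^a_i$ and ${\rm Tr}\,t^at^b=\frac12\delta^{ab}$. The nonlocal vertices can therefore never cancel the mass term, however strong the field or large its extent. For a moving plasma, the covariant expression of [2] is the integral of $S$ over the hyperplanes orthogonal to the four-velocity, and (2) and (3) apply on each of them.

Finally, $W_3$ is itself a magnetic mass term. For a smooth field $tA$ of compact support, replacing $w$ by $|t\oint A|$ makes an error $\mathcal O(t^2\min(\rho,1)^2)$ on a set of $x$ of volume $\mathcal O(1+\rho)$. This error is square-integrable with the measure $\rho^{-3}d\rho$ of (17). The remaining quadratic form vanishes on gradients, is invariant under Euclidean motions and reflections, and scales like $\|A\|^2$. Hence $W_3[tA]=\kappa\,t^2\|A_T\|^2+\mathcal O(t^3)$, with $\kappa>0$. The functional $W_3/\kappa$ thus has the symmetries and the quadratic part of $S$, and it involves neither a Green's function nor a minimization. By (18) it lies between two constant multiples of $\mu$ for all smooth fields of compact support, including the flux tube built from (14), for which $S$ is infinite.
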